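\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{{\mathbf S^{d-1}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title[Inverse source problem with forward-peaked scattering]{The uniqueness threshold for the inverse source problem in forward-peaked radiative transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R30; Secondary 35Q84, 35B60}
\keywords{Radiative transport, inverse source problem, partial data, Henyey--Greenstein kernel, fractional Fokker--Planck equation, non-radiating sources, optical molecular imaging}

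\begin{document}

\begin{abstract}
We study the determination of an isotropic source from exiting radiation in dimension $d\ge2$. The scattering may be so strongly forward peaked that the collision operator is unbounded and no ballistic light is left. For the angular diffusions $(-\Delta_\theta)^s$ we find the exact threshold for uniqueness. If $s\le1/2$ and the medium is real analytic, measurements on a boundary arc or cap determine the source in its convex hull. No smallness, genericity or finite Fourier content is assumed. If $s>1/2$, which includes the Fokker--Planck equation, every ball on which the medium is homogeneous supports smooth non-radiating sources. The forward-peaked limit of the Henyey--Greenstein kernel lies exactly at the threshold, and for this kernel we obtain conditional stability which is uniform in the anisotropy factor. In homogeneous media we give a necessary and sufficient condition for uniqueness, of M\"untz type.
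\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^1$ domain with outer unit normal $\nu$, and let $\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\sph:\pm\nu(x)\cdot\theta>0\}$. The stationary radiation $u(x,\theta)$ produced by an isotropic source $f$ in an absorbing and scattering medium satisfies
\begin{equation}\label{bvp}
\begin{aligned}
&\theta\cdot\nabla u+B(x)u=f(x),\qquad (x,\theta)\in\Omega\times\sph,\\
&u|_{\Gamma_-}=0 .
\end{aligned}
\end{equation}
The collision operator $B(x)$ acts in the variable $\theta$, and the sphere is given total measure one. When scattering depends only on the deflection angle,
\begin{equation}\label{B}
B(x)=\sum_{n=0}^\infty b_n(x)\Pi_n ,
\end{equation}
where $\Pi_n$ is the projection onto spherical harmonics of degree $n$ and the $b_n$ are real. For an attenuation $a$ and an integrable kernel $k(x,\theta\cdot\theta')$ with Fourier or Legendre coefficients $k_n$, one has $b_n=a-k_n$.

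In tissue, light undergoes a large number of small deflections. The standard model is the Henyey--Greenstein kernel $\mu_s(1-g^2)|\theta-g\theta'|^{-d}$, with anisotropy factor $g$ close to $1$. In terms of the absorption $\mu_a$ and the reduced scattering coefficient $\sigma=\mu_s(1-g)$, it gives
\begin{equation}\label{HG}
b_n=\mu_a+\sigma\,\frac{1-g^n}{1-g}\quad(0\le g<1),\qquad b_n=\mu_a+\sigma n\quad(g=1).
\end{equation}
The limit $g=1$ is an operator of order one. Other forward-peaked kernels lead to operators of any order up to two \cite{Pom,AS,BP}, modeled by
\begin{equation}\label{FP}
B(x)=\mu_a(x)+\sigma(x)(-\Delta_\theta)^s,\qquad b_n=\mu_a+\sigma\,[n(n+d-2)]^s,\qquad 0<s\le1 .
\end{equation}
The case $s=1$ is the Fokker--Planck equation.

Given a relatively open set $\Lambda\subset\partial\Omega$, the inverse problem is to find $f$ from the values of $u$ on $\Lambda_+=\Gamma_+\cap(\Lambda\times\sph)$, the medium being known. We seek $f$ in
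\begin{equation}\label{hull}
\Omega^+=\Omega\setminus\conv(\partial\Omega\setminus\Lambda).
\end{equation}
If $\Lambda=\partial\Omega$, then $\Omega^+=\Omega$. If $\Omega$ is strictly convex and $\Lambda$ is an arc, or a cap cut off by a hyperplane, then $\Omega^+$ is the interior of the convex hull of $\Lambda$.

For heterogeneous media we assume that all the $b_n$ extend holomorphically to one complex neighborhood of $\overline\Omega$, on which
\begin{equation}\label{hyp}
|b_0|\le A,\qquad |b_{n+1}-b_n|\le A,\quad n\ge0,
\end{equation}
for some constant $A$ of any size. If $\mu_a$ and $\sigma$ are real analytic near $\overline\Omega$, this holds for \eqref{HG} with any constant $g\in[0,1]$, and for \eqref{FP} with $s\le1/2$.

Theorem \ref{main} states that, under \eqref{hyp}, the data on $\Lambda_+$ determine $f$ and $u$ in $\Omega^+$. Theorem \ref{muntz} shows that the order allowed by \eqref{hyp} is the largest possible. In a homogeneous absorbing medium, data on the whole boundary determine the source if and only if
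\[
\sum_{n=0}^\infty (b_nb_{n+1})^{-1/2}=\infty .
\]
When the series converges, there are smooth sources whose radiation never leaves an arbitrarily small ball. Hence \emph{uniqueness for \eqref{FP} holds in all analytic media if and only if $s\le1/2$}. It survives in the Henyey--Greenstein limit, and it fails for the Fokker--Planck equation even with complete, angularly resolved data. Theorem \ref{stab} describes what this means for integrable kernels. Conditional stability is uniform in $g$ for \eqref{HG}, but not for a Gaussian kernel with the same $\mu_a$, $\mu_s$ and $g$.

Our starting point is the work of Fujiwara, Sadiq and Tamasan \cite{FST21}. They reconstruct $f$ in $\Omega^+$ for $d=2$ and kernels of finite Fourier content, and their computations with the Henyey--Greenstein kernel suggest that this restriction can be relaxed. For full data, uniqueness was proved for weakly anisotropic scattering by Bal and Tamasan \cite{BT}, for generic coefficients by Stefanov and Uhlmann \cite{SU}, and for finite Fourier content in two dimensions in \cite{FST20,BM}. Other partial data problems are treated in \cite{Hub,SKN}. In all these works $B$ is bounded, so the data contain an attenuated X-ray transform of $f$. At the opposite extreme, in the diffusion approximation, sources are not determined \cite{WLJ}. In the forward-peaked regime, instability in the recovery of the coefficients is studied by Chen, Li and Wang \cite{CLW} and by Bal \cite{Bal}. We know of no earlier uniqueness or non-uniqueness theorem for the source in \eqref{bvp} with an unbounded $B$.

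Since no ray transform is available, we prove uniqueness by a maximum principle for a Laplace transform of $u$, with exponential weights in the angular frequency. The use of weighted holomorphic functions follows Sj\"ostrand \cite{Sj}, and is close in spirit to Tataru's unique continuation theorem \cite{Tat} and to the support theorem of Boman and Quinto \cite{BQ}. Weights in the angular degree were used for ray transforms by Paternain and Salo \cite{PS}, and complex directions by Novikov \cite{Nov}. In homogeneous media we use the classical three-term recursion of transport theory \cite{CZ}. The M\"untz condition which results has an analogue in the control of the fractional heat equation \cite{MZ}.

Unlike the theorem of \cite{FST21}, which needs only $C^2$ coefficients, Theorem \ref{main} uses analyticity and provides no reconstruction formula. We do not know whether it holds in all smooth media, nor whether non-radiating sources exist in every heterogeneous medium when $s>1/2$.

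\section{Remarks on the forward problem}

Throughout, the $b_n$ are measurable and $|b_n|\le C(1+n)^2$. The sets $\Gamma_\pm$ carry the measure $d\xi=|\nu\cdot\theta|\,dS\,d\theta$. We call $u\in L^2(\Omega\times\sph)$ a \emph{solution} of \eqref{bvp} with \emph{exiting radiation} $u_+\in L^2(\Gamma_+)$ if
\begin{equation}\label{weak}
\iint_{\Omega\times\sph}u\,(-\theta\cdot\nabla w+Bw)+\int_{\Gamma_+}u_+w\,d\xi=\iint_{\Omega\times\sph}fw
\end{equation}
for all $w\in C^\infty(\overline\Omega\times\sph)$. In the next statement $f$ may depend on $\theta$.

\begin{prop}\label{forward}
Suppose that $b_n\ge b_*>0$ for all $n$. For each $f\in L^2(\Omega\times\sph)$ there is a solution with $\|u\|+\|u_+\|\le C\|f\|$, where $C$ depends only on $b_*$.
\end{prop}

\begin{proof}
We may take all functions real. Put $P^*w=-\theta\cdot\nabla w+Bw$. Integration by parts gives
\[
\iint w\,P^*w+\int_{\Gamma_+}w^2\,d\xi\ge b_*\|w\|^2+\tfrac12\|w\|_{L^2(\Gamma_+)}^2 .
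\]
Thus $\|w\|\le C\|(P^*w,w|_{\Gamma_+})\|$. The functional $(P^*w,w|_{\Gamma_+})\mapsto\iint fw$ is therefore well defined and has norm at most $C\|f\|$. The Riesz theorem in $L^2(\Omega\times\sph)\times L^2(\Gamma_+)$ provides $(u,u_+)$.
\end{proof}

If in addition $B$ is bounded, the solution is unique and $u_+$ is its trace \cite[Chapter XXI]{DL}. For unbounded $B$ we will not need uniqueness in the forward problem. Our positive results apply to every solution of \eqref{weak}, and our counterexamples are smooth and compactly supported.

\section{Ingredients from complex analysis and spherical harmonics}\label{ingr}

Write $\HH=L^2(\sph)$, and $z\cdot x=\sum z_jx_j$ for complex vectors. We use a small parameter $\eps$ and a parameter $\tau$ which is large depending on $\eps$. Constants denoted by $C$, or implied by $O(\cdot)$, are independent of both. Constants $C_\eps$ may depend on $\eps$ but not on $\tau$.

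Fix $0<\rho\le1$, and let
\[
\mathcal P=\{x\in\C^d:\max_j|x_j|\le\rho\},\qquad K=\{x\in\R^d:|x|\le\rho/8,\ x_d\le-|x|^2/2\}.
\]
For $w\in L^2(K;\HH)$ define
\[
\T w(z)=\int_K e^{\tau(x_d+z\cdot x)}w(x)\,dx,\qquad \tn{w}=\sup_{z\in\C^d}e^{-2\tau|z|^2}\|\T w(z)\| .
\]
On $K$ we have $x_d+\re z\cdot x\le|z|^2-|x|^2/4$. Consequently
\begin{equation}\label{apriori}
e^{-2\tau|z|^2}\|\T w(z)\|\le e^{-\tau|z|^2}\int_Ke^{-\tau|x|^2/4}\|w(x)\|\,dx .
\end{equation}
The first lemma says that, under $\T$, an analytic coefficient can be frozen at a complex point.

\begin{lemma}\label{freeze}
Let $c(x)$ be holomorphic near $\mathcal P$, with values in the bounded operators from $\HH$ to $\HH$ or to $\C$, and let $\|c\|\le1$ on $\mathcal P$. For $|z|\le\rho/32$ and $\tau\ge1$,
\[
e^{-2\tau|z|^2}\|\T(cw)(z)-c(4\bar z)\T w(z)\|\le C\tau^{-1/2}\tn w+Ce^{-\delta\tau}\|w\|_{L^2},
\]
where $C$ and $\delta>0$ depend only on $\rho$ and $d$.
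\end{lemma}

\begin{proof}
Put $y=4\bar z$ and expand $c(x)=\sum_\alpha c_\alpha(x-y)^\alpha$. Then $\|c_\alpha\|\le(2/\rho)^{|\alpha|}$, and $|x_j-y_j|\le\rho/4$ on $K$. The quantity to be estimated is at most $\sum_{\alpha\ne0}\|c_\alpha\|\,\|I_\alpha\|$, where
\[
I_\alpha=e^{-2\tau|z|^2}\T\big((x-y)^\alpha w\big)(z)=\tau^{-|\alpha|}\partial^\alpha G(0),\qquad
G(\zeta)=e^{-2\tau|z|^2-\tau y\cdot\zeta}\,\T w(z+\zeta).
\]
The identity
\begin{equation}\label{square}
2|z+\zeta|^2=2|z|^2+\re(4\bar z\cdot\zeta)+2|\zeta|^2
\end{equation}
shows that $\|G(\zeta)\|\le\tn w\,e^{2\tau|\zeta|^2}$. Cauchy's inequalities with radii $(\alpha_j/\tau)^{1/2}$ give
\[
\|c_\alpha\|\,\|I_\alpha\|\le\Big(\frac{2e^2}{\rho}\sqrt{\frac{|\alpha|}{\tau}}\Big)^{|\alpha|}\tn w .
\]
Let $\delta=\rho^2/(32e^4)$. For $1\le|\alpha|\le2\delta\tau$ the expression in parentheses is at most $1/2$. These terms therefore contribute at most $C\tau^{-1/2}\tn w\sum_\alpha|\alpha|^{1/2}2^{-|\alpha|}$. For $|\alpha|>2\delta\tau$ we use \eqref{apriori}, which gives $\|c_\alpha\|\,\|I_\alpha\|\le C2^{-|\alpha|}\|w\|_{L^2}$. These terms contribute at most $Ce^{-\delta\tau}\|w\|_{L^2}$.
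\end{proof}

We turn to the angular variable. Write
\[
\theta=\big(\sqrt{1-|\theta''|^2}\cos\vartheta,\ \theta'',\ \sqrt{1-|\theta''|^2}\sin\vartheta\big),
\]
where $\theta''=(\theta_2,\dots,\theta_{d-1})$ is absent if $d=2$. Set
\[
N=\sum_{n\ge0}n\,\Pi_n,\qquad J=-\ii\,\partial_\vartheta .
\]
These self-adjoint operators commute and have integer eigenvalues, and $|J|\le N$.

Multiplication by a linear function $\ell(\theta)$ splits as $\ell^++\ell^-$, where $\ell^\pm$ maps harmonics of degree $n$ to harmonics of degree $n\pm1$. Thus $\ell^\pm=\frac12(\ell\pm[N,\ell])$. The operator
\[
N=\Big(-\Delta_\theta+\frac{(d-2)^2}4\Big)^{1/2}-\frac{d-2}2
\]
is a classical pseudodifferential operator of order one \cite{See}. Hence the $\ell^\pm$ and their adjoints are scalar pseudodifferential operators of order zero, and their commutators have order $-1$. For fixed linear functions $\ell_1,\ell_2$ and signs $\iota_1,\iota_2$ this gives
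\begin{equation}\label{order}
\big\|[(\ell_1^{\iota_1})^*,\ell_2^{\iota_2}]\,(1+N)\big\|\le C .
\end{equation}

Fix smooth real functions $\psi,\gamma$ on $\R$, with bounded first and second derivatives, such that
\[
|\psi|\le2,\quad \psi(t)=t\ \ (|t|\le1);\qquad \gamma\ge0,\quad\gamma(t)=0\ \ (t\le1),\quad\gamma(t)=t\ \ (t\ge2).
\]
Our angular weights are
\begin{equation}\label{W}
W_\pm=\exp\Big(\pm\eps^5\tau\,\psi\Big(\frac{J}{\eps^2\tau}\Big)-\eps^3\tau\,\gamma\Big(\frac N{\eps\tau}\Big)\Big).
\end{equation}
They satisfy
\begin{equation}\label{Wbounds}
W_\pm1=1,\qquad\|W_\pm\|\le e^{2\eps^5\tau},\qquad\|W_\pm\Pi_n\|\le e^{2\eps^5\tau-\eps^2n}\quad(n\ge2\eps\tau).
\end{equation}
In degrees $n\le\eps^2\tau$ they are the imaginary rotations $e^{\pm\eps^3J}$. Therefore the operators
\[
R=e^{\eps^3|J|},\qquad Q=R\sum_{n\le\eps^2\tau}\Pi_n
\]
obey
\begin{equation}\label{Q}
\|Q\|\le e^{\eps^5\tau},\qquad\|Q\phi\|\le\|W_+\phi\|+\|W_-\phi\|,\quad\phi\in\HH .
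\end{equation}

\begin{lemma}\label{angular}
Let $W=W_+$ or $W_-$. The operators $\Theta_j=W\theta_jW^{-1}$, defined first on polynomials, are bounded on $\HH$ and commute with each other. Moreover:

(i) $\|\Theta_j-\theta_j\|\le C\eps$.

(ii) $\|[\Theta_j^*,\Theta_k]\|\le C\eps/\tau$.

(iii) If $D=\sum d_n\Pi_n$ is bounded, with $d_n\in\C$ and $|d_{n+1}-d_n|\le1$, then $\|[D,\Theta_j]\|\le C$ and $\|[D,\Theta_j-\theta_j]\|\le C\eps$.
\end{lemma}

\begin{proof}
By linearity we may replace the $\theta_j$ by the functions $\theta_1\pm\ii\theta_d,\theta_2,\dots,\theta_{d-1}$. If $\ell$ is one of these, then $\ell^+$ and $\ell^-$ shift the eigenvalue of $J$ by the same number $m\in\{0,\pm1\}$. Hence
\begin{equation}\label{conj}
W\ell W^{-1}=\sum_{\iota=\pm1}\ell^\iota\,p_\ell(J)\,r_\iota(N),
\end{equation}
where, with the sign chosen in \eqref{W},
\begin{align*}
\log p_\ell(k)&=\pm\eps^5\tau\Big[\psi\Big(\frac{k+m}{\eps^2\tau}\Big)-\psi\Big(\frac k{\eps^2\tau}\Big)\Big],\\
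\log r_\iota(n)&=-\eps^3\tau\Big[\gamma\Big(\frac{n+\iota}{\eps\tau}\Big)-\gamma\Big(\frac n{\eps\tau}\Big)\Big].
\end{align*}
Both $p_\ell$ and $r_\iota$ are $1+O(\eps^2)$ and have derivative $O(\eps/\tau)$. Also, $r_\iota(n)=1$ for $n\le\eps\tau-1$.

Boundedness and (i) follow from \eqref{conj}, and the $\Theta_j$ commute because the $\theta_j$ do. For (iii), note that $D$ commutes with $J$ and $N$, and that $[D,\ell^\iota]\Pi_n=(d_{n+\iota}-d_n)\ell^\iota\Pi_n$.

For (ii), commuting a factor $p(J)$ or $r(N)$ with one of the shifts $\ell^\iota$, $(\ell^\iota)^*$ produces an error of norm $O(\eps/\tau)$. Thus $[(W\ell_1W^{-1})^*,W\ell_2W^{-1}]$ equals
\[
\sum_{\iota_1,\iota_2}[(\ell_1^{\iota_1})^*,\ell_2^{\iota_2}]\;(r_{\iota_1}r_{\iota_2})(N)\;(p_{\ell_1}p_{\ell_2})(J)+O(\eps/\tau).
\]
Since $\sum_{\iota_1,\iota_2}[(\ell_1^{\iota_1})^*,\ell_2^{\iota_2}]=[\bar\ell_1,\ell_2]=0$, we may replace $r_{\iota_1}r_{\iota_2}$ by $r_{\iota_1}r_{\iota_2}-1$. This function is $O(\eps^2)$ and vanishes for $n+1\le\eps\tau$. By \eqref{order}, each term then has norm at most $C\eps^2/(\eps\tau)$.
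\end{proof}

Put $\ell_z(\theta)=\theta_d+z\cdot\theta$. The last ingredient is a polynomial substitute for evaluation at the complex zeros of $\ell_z$.

\begin{lemma}\label{test}
Let $\eps$ be small, $\tau$ large, and $|z|\le\eps^4$. There is a polynomial $Y$ on $\sph$, of degree at most $\eps^2\tau-1$, such that
\[
\int_\sph Y\,d\theta=1,\qquad\|(1+N)R^{-1}Y\|+\tau\|R^{-1}(\ell_zY)\|\le C_\eps .
\]
\end{lemma}

\begin{proof}
For fixed $\theta''$ we have $\ell_z=\sum_{|m|\le1}l_m(\theta'')e^{\ii m\vartheta}$. When $z=0$ this function has a simple zero at $\vartheta=0$. By the implicit function theorem, for $|\theta''|\le1/2$ it has a complex zero $\vartheta_*(\theta'')$, smooth in $\theta''$, with
\[
|\vartheta_*|+|\nabla\vartheta_*|\le C|z|\le\eps^3/2 .
\]
Fix a smooth $\chi_0(\theta'')$, supported in $|\theta''|<1/2$, with $\int_\sph\chi_0\,d\theta=1$. For $d=2$ take $\chi_0=1$. Set
\[
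Y_k=\chi_0\,e^{\ii k(\vartheta-\vartheta_*)},\qquad k\in\mathbb Z .
\]
Then $JY_k=kY_k$ and $\|Y_k\|_{H^1}\le C(1+|k|)e^{\eps^3|k|/2}$. The series $\widetilde Y=\sum_ke^{-\eps^3|k|}Y_k$ therefore converges in $H^1(\sph)$, and $\|(1+N)\widetilde Y\|\le C_\eps$.

In the formal product $\ell_z\sum_kY_k$, the component on which $J=k$ is $Y_k\sum_ml_me^{\ii m\vartheta_*}=0$. We apply $\Pi_n$ to this identity, which involves only finitely many $k$ because $|J|\le N$. With $Y^{(n)}=\sum_{|k|\le n}\Pi_nY_k=R\Pi_n\widetilde Y$ and $Y^{(-1)}=0$, we obtain
\[
\ell_z^+Y^{(n-1)}+\ell_z^-Y^{(n+1)}=0,\qquad n\ge0 .
\]
Let $n_0=\lfloor\eps^2\tau\rfloor-1$ and $Y=\sum_{n\le n_0}Y^{(n)}$. Then $\int Y=\int Y_0=1$, $\|(1+N)R^{-1}Y\|\le C_\eps$, and
\[
\ell_zY=\ell_z^+\big(Y^{(n_0-1)}+Y^{(n_0)}\big).
\]
The operator $\ell_z^+$ is a sum of bounded operators which shift $J$ by at most one, so $\|R^{-1}\ell_z^+R\|\le C$. It follows that $\|R^{-1}(\ell_zY)\|\le C\|(\Pi_{n_0-1}+\Pi_{n_0})\widetilde Y\|\le C_\eps/\tau$.
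\end{proof}

\section{Determination in $\Omega^+$ of an isotropic source $f$}

The main step is a local support theorem, in which both $u$ and $f$ are unknown.

\begin{prop}\label{local}
Let $p$ be a boundary point of a closed ball in $\R^d$. Suppose that the $b_n$ are holomorphic and satisfy \eqref{hyp} in a complex neighborhood of $p$, and that the numbers $b_n(p)$ are real. Let $u(x,\theta)$ and $f(x)$ be square integrable for $x$ near $p$, vanish outside the ball, and satisfy $\theta\cdot\nabla u+Bu=f$ near $\{p\}\times\sph$ in the sense of distributions. Then $u$ and $f$ vanish for $x$ near $p$.
\end{prop}

\begin{proof}
After a rigid motion and a dilation, $p=0$ and the ball is $\{x_d\le-|x|^2/2\}$. Choose $\rho$ so small that \eqref{hyp} holds near $\mathcal P$ and the equation holds for $|x|<\rho$. Take $\chi\in C_c^\infty(\{|x|<\rho/8\})$ with $\chi=1$ for $|x|\le\rho/16$, and put
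\[
v=\chi u,\qquad h=\chi f,\qquad q=(\theta\cdot\nabla\chi)u .
\]
These functions are supported in $K$, and $\theta\cdot\nabla v+Bv=h+q$. Applying $\T$ gives, in $H^{-1}(\sph)$,
\begin{equation}\label{transformed}
-\tau\ell_z\,\T v(z)+\T(Bv)(z)=\T h(z)+\T q(z).
\end{equation}
Since $q$ vanishes near $x=0$, we may by \eqref{apriori} decrease the constant $\delta$ of Lemma \ref{freeze} so that $\tn q\le Ce^{-\delta\tau}$. We take $\eps$ small enough that $4\eps^5\le\delta$, and define
\[
M=\max\big(\tn{W_+v},\tn{W_-v}\big).
\]

\emph{Step 1: the source is controlled by $M$.} We claim that
\begin{equation}\label{source}
\tn h\le C_\eps\big(M+e^{-\eps^8\tau}\big).
\end{equation}
For $|z|\ge\eps^4$ the required bound follows from \eqref{apriori}. For $|z|\le\eps^4$, multiply \eqref{transformed} by the polynomial $Y$ of Lemma \ref{test} and integrate over the sphere. The operators $B(x)$, $\Pi_n$ and $R$ are symmetric for the bilinear pairing $\int\phi_1\phi_2\,d\theta$. The polynomials $Y$, $B(x)Y$ and $\ell_zY$ have degree at most $\eps^2\tau$. Since $h$ is independent of $\theta$, we find
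\[
\T h(z)=\T(c\,Qv)(z)-\int_\sph\big(Q\T q(z)\big)\,R^{-1}Y\,d\theta ,
\]
where
\[
c(x)\phi=\int_\sph\phi\;R^{-1}\big(B(x)Y-\tau\ell_zY\big)\,d\theta .
\]
The functional $c(x)$ is holomorphic in $x$. By Lemma \ref{test} and the bound $|b_n|\le A(1+n)$, its norm on $\mathcal P$ is at most $C_\eps$. Lemma \ref{freeze} and \eqref{Q} now give
\[
e^{-2\tau|z|^2}|\T h(z)|\le C_\eps\big(M+e^{(\eps^5-\delta)\tau}\big),
\]
which proves \eqref{source}.

\emph{Step 2: the equation near a maximum point.} In Steps 2--4 we show that, for a fixed small $\eps$ and all large $\tau$,
\begin{equation}\label{goal}
M\le e^{-\eps^8\tau}.
\end{equation}
Suppose that \eqref{goal} fails. By \eqref{apriori} there are $W\in\{W_+,W_-\}$ and $z_0\in\C^d$ such that $F=\T(Wv)$ satisfies $e^{-2\tau|z_0|^2}\|F(z_0)\|=M$. Moreover
\[
e^{-\eps^8\tau}<M\le Ce^{2\eps^5\tau-\tau|z_0|^2},
\]
so that $|z_0|\le\eps$ when $\tau$ is large.

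Let $n_1=\lceil2\eps\tau\rceil$ and $B^\flat(x)=\sum_nb_{\min(n,n_1)}(x)\Pi_n$. By \eqref{hyp} and \eqref{Wbounds}, on $\mathcal P$ we have
\begin{equation}\label{flat}
\|B^\flat\|\le C\eps\tau,\qquad\|W(B-B^\flat)\|\le\sup_{n>n_1}An\,e^{2\eps^5\tau-\eps^2n}\le C_\eps e^{-\eps^3\tau}.
\end{equation}
Put $y=4\bar z_0$ and
\[
L(z)=B^\flat(y)-\tau(\Theta_d+z\cdot\Theta).
\]
Apply $W$ to \eqref{transformed}. Since $W$ commutes with $B^\flat$ and $W1=1$,
\[
L(z)F(z)=\T h+\T(Wq)-\T\big(W(B-B^\flat)v\big)-\big[\T(B^\flat Wv)-B^\flat(y)F\big],
\]
with the right side evaluated at $z$.

Let $|z-z_0|\le\tau^{-1/2}$, and multiply by $e^{-2\tau|z|^2}$. The first three terms are then bounded by $C_\eps M$, in view of \eqref{source}, \eqref{flat}, the bound on $q$, and the failure of \eqref{goal}. To the last term we apply Lemma \ref{freeze}, together with the Cauchy estimate $\|B^\flat(4\bar z)-B^\flat(y)\|\le C\eps\sqrt\tau$. This bounds it by $C\eps\sqrt\tau M+C\tau e^{(2\eps^5-\delta)\tau}$. For large $\tau$ we conclude that
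\begin{equation}\label{residual}
e^{-2\tau|z|^2}\|L(z)F(z)\|\le C\eps\sqrt\tau\,M,\qquad|z-z_0|\le\tau^{-1/2},
\end{equation}
with $C$ independent of $\eps$.

\emph{Step 3: the frozen operator is almost normal.} Write $L=L(z_0)=D-\tau Z$, where $D=B^\flat(y)$ and $Z=\Theta_d+z_0\cdot\Theta$. We claim that
\begin{equation}\label{normal}
\|[L^*,L]\|\le C\eps\tau .
\end{equation}
Since $D$ is normal,
\[
[L^*,L]=\tau^2[Z^*,Z]-\tau\big([D^*,Z]+[D^*,Z]^*\big).
\]
The first term is $O(\eps\tau)$ by Lemma \ref{angular}(ii). For the second, let $D_0=B^\flat(0)$, which is self-adjoint. Consecutive coefficients of $D_0$ differ by at most $A$. Those of $D-D_0$ differ by at most $C|y|\le C\eps$, by the Cauchy estimates for $b_{n+1}-b_n$. Lemma \ref{angular}(iii) and $|z_0|\le\eps$ give
\[
[D^*,Z]=[D_0,\theta_d]+O(\eps).
\]
The operator $[D_0,\theta_d]$ is skew-adjoint, so it cancels against its adjoint. This proves \eqref{normal}.

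\emph{Step 4: the contradiction.} Define the entire functions
\[
G(\zeta)=M^{-1}e^{-2\tau|z_0|^2-\tau y\cdot\zeta}F(z_0+\zeta),\qquad E(\zeta)=L(z_0+\zeta)G(\zeta),
\]
and let $\phi=G(0)$, a unit vector. By \eqref{square} and \eqref{residual}, we have $\|G\|\le e^2$ and $\|E\|\le C\eps\sqrt\tau$ for $|\zeta|\le\tau^{-1/2}$. Cauchy's inequalities give
\[
\|L\phi\|\le C\eps\sqrt\tau,\qquad\|\partial_jG(0)\|\le C\sqrt\tau,\qquad\|\partial_jE(0)\|\le C\eps\tau .
\]
Because the $\Theta_j$ commute, $L\Theta_j\phi=\Theta_jL\phi+[D,\Theta_j]\phi$. By Lemma \ref{angular}(iii) this has norm at most $C\eps\sqrt\tau+C$. Using \eqref{normal}, for large $\tau$ we get
\[
\|L^*\Theta_j\phi\|^2\le\|L\Theta_j\phi\|^2+\|[L^*,L]\|\,\|\Theta_j\phi\|^2\le C\eps\tau .
\]
Differentiating $E$ at $0$ yields $\tau\Theta_j\phi=L\,\partial_jG(0)-\partial_jE(0)$. Take the inner product with $\Theta_j\phi$:
\[
\tau\|\Theta_j\phi\|^2\le\|\partial_jG(0)\|\,\|L^*\Theta_j\phi\|+C\eps\tau\le C\sqrt\eps\,\tau .
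\]
By Lemma \ref{angular}(i), $1=\sum_j\|\theta_j\phi\|^2\le C\sqrt\eps$. This is false for small $\eps$, so \eqref{goal} holds.

\emph{Step 5: conclusion.} Fix such an $\eps$ and put $\eta=\eps^8$. Fix also a spherical harmonic $\phi$ and a vector $\xi'\in\R^{d-1}$, and let
\[
k(t)=\iint e^{-\ii\xi'\cdot x'}v(x',t,\theta)\phi(\theta)\,dx'\,d\theta .
\]
Evaluating $\T v$ at $z=(-\ii\xi'/\tau,0)$, we see from \eqref{Q} and \eqref{goal} that $\int e^{\tau(t+\eta)}k(t)\,dt$ stays bounded as $\tau\to+\infty$. The same is then true of
\[
\int_{t>-\eta}e^{\tau(t+\eta)}k(t)\,dt .
\]
This is an entire function of $\tau$ of exponential type. It is bounded for $\re\tau\le0$ and tends to zero as $\tau\to-\infty$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants and Liouville's theorem, it vanishes identically. Hence $k=0$ for $t>-\eta$. As $\phi$ and $\xi'$ are arbitrary, $v=0$ for $x_d>-\eta$. Thus $u$ vanishes near $x=0$, and by the equation so does $f$.
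\end{proof}

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^1$ domain, let $\Lambda\subset\partial\Omega$ be relatively open, and let $\Omega^+$ be given by \eqref{hull}. Suppose that the real coefficients $b_n$ extend holomorphically to a common complex neighborhood of $\overline\Omega$ and satisfy \eqref{hyp} there. If two solutions of \eqref{bvp}, with sources $f_1,f_2\in L^2(\Omega)$, have the same exiting radiation on $\Lambda_+$, then $f_1=f_2$ in $\Omega^+$, and the solutions agree in $\Omega^+\times\sph$.
\end{theorem}

\begin{proof}
Let $u$ and $f$ be the differences, extended by zero outside $\Omega$. Let $E=\conv(\partial\Omega\setminus\Lambda)$, which is compact and possibly empty. By \eqref{weak}, the equation $\theta\cdot\nabla u+Bu=f$ holds for $x\in\R^d\setminus E$. Let $\Sigma\subset\overline\Omega$ be the projection to $\R^d$ of the support of $u$. Then $f=0$ outside $\Sigma\cup E$, so it suffices to show that $\Sigma\subset E$.

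Suppose that $x_0\in\Sigma\setminus E$. Choose a unit vector $\omega$ such that $x_0\cdot\omega>x\cdot\omega$ for all $x\in E$. For large $t$, the point $-t\omega$ is farther from $x_0$ than from any point of $E$. Let $p$ be a point of $\Sigma$ at maximal distance from $-t\omega$. Then $p\notin E$, and $\Sigma$ lies in a closed ball with $p$ on its boundary. Proposition \ref{local} gives $p\notin\Sigma$, a contradiction.
\end{proof}

For full data the proof also covers layered media with jumps. Let $\overline\Omega\subset E_0$ and $E_0\supset E_1\supset\dots\supset E_m=\emptyset$ be compact convex sets. Suppose that on each $\Omega\cap(E_j\setminus E_{j+1})$ the coefficients agree with some family satisfying the hypotheses of Theorem \ref{main}. If $\Sigma\subset E_j$, the argument above with $E=E_{j+1}$ gives $\Sigma\subset E_{j+1}$, because only the values of $B$ on $\Sigma$ near $p$ matter. Hence $\Sigma$ is empty.

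\section{Non-radiating sources in a homogeneous medium}

In this section the $b_n$ are constants, with $0<b_*\le b_n\le C(1+n)^2$. For a unit vector $\omega$, let $p_n(\omega\cdot\theta)$ be the orthonormal zonal harmonics. The polynomial $p_n$ has degree $n$ and the parity of $n$, with $p_0=1$, and
\[
t\,p_n(t)=a_np_{n+1}(t)+a_{n-1}p_{n-1}(t),\qquad a_{-1}=0,\quad a_n>0\ \ (n\ge0),\quad a_n\to\tfrac12 .
\]
Put $t_n=a_n(b_nb_{n+1})^{-1/2}$ and $t_{-1}=0$. For $\kappa,\Phi\in\C$ and $F=\sum_nb_n^{-1/2}V_n\,p_n(\omega\cdot\theta)$, the equation $(B-\kappa\,\omega\cdot\theta)F=\Phi$ becomes
\begin{equation}\label{chain}
V_n-\kappa\,(t_nV_{n+1}+t_{n-1}V_{n-1})=b_0^{-1/2}\,\Phi\,\delta_{n0},\qquad n\ge0 .
\end{equation}

\begin{theorem}\label{muntz}
Let the constants $b_n$ be as above.

(i) Suppose that $\sum_n(b_nb_{n+1})^{-1/2}=\infty$, and that $B=\sum b_n\Pi_n$ throughout $\Omega$. Then the exiting radiation on $\Gamma_+$ determines $f\in L^2(\Omega)$.

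(ii) Suppose that $\sum_n(b_nb_{n+1})^{-1/2}<\infty$, and that $B(x)=\sum b_n\Pi_n$ for $x$ in an open ball $U\subset\Omega$. Then there is an infinite dimensional space of real sources $f\in C_c^\infty(U)$ for which \eqref{bvp} has a solution $u\in C_c^\infty(U\times\sph)$. These solutions have no exiting radiation, and some of the sources satisfy $\int f\ne0$.
\end{theorem}

\begin{proof}
The series in the statement converges exactly when $\sum t_n<\infty$.

(i) Let $u$ be a solution with $u_+=0$, and suppose that $f\ne0$. Choose $\omega$ so that the entire function $\Phi(\kappa)=\int_\Omega e^{\kappa\omega\cdot x}f\,dx$ is not identically zero. Put
\[
F_n(\kappa)=\iint e^{\kappa\omega\cdot x}p_n(\omega\cdot\theta)\,u\,dx\,d\theta,\qquad V_n=b_n^{1/2}F_n .
\]
Taking $w=e^{\kappa\omega\cdot x}p_n(\omega\cdot\theta)$ in \eqref{weak} gives \eqref{chain}. Since $(F_n)\in\ell^2$, this equation shows that $(b_nF_n)\in\ell^2$, and hence that $(V_n)\in\ell^2$.

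Let $\mathbf T$ be the bounded symmetric Jacobi matrix on $\ell^2$ with zero diagonal and off-diagonal entries $t_n$, and let $e_0,e_1,\dots$ be the standard basis. As all $t_n>0$, the vector $e_0$ is cyclic. Thus $\mathbf T$ is unitarily equivalent to multiplication by $t$ on $L^2(m)$, where $m$ is the spectral measure of $e_0$. For non-real $\kappa$, \eqref{chain} gives
\[
\Phi(\kappa)\int\frac{dm(t)}{1-\kappa t}=b_0^{1/2}V_0(\kappa).
\]
The right side is entire. By the Stieltjes inversion formula, every nonzero point of $\supp m$ is the reciprocal of a real zero of $\Phi$.

For large $r$, the functions $e^{-r\kappa}\Phi(\pm\kappa)$ are bounded in $\re\kappa>0$. By the Blaschke condition, the nonzero real zeros $\kappa_j$ of $\Phi$ satisfy $\sum|\kappa_j|^{-1}<\infty$. Hence $\mathbf T$ is of trace class. But then
\[
\sum_nt_n=\sum_n\langle\mathbf Te_n,e_{n+1}\rangle\le\operatorname{tr}|\mathbf T|<\infty,
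\]
contrary to the assumption.

(ii) We first solve \eqref{chain} by entire functions. Define
\[
D_n(\lambda)=\sum_I\prod_{j\in I}(-\lambda t_j^2),
\]
where $I$ runs over the finite subsets of $\{n,n+1,\dots\}$ with no two consecutive elements, the empty set included. Separating the sets which contain $n$ gives $D_n=D_{n+1}-\lambda t_n^2D_{n+2}$. It follows that
\begin{equation}\label{entire}
V_n(\kappa)=t_0\cdots t_{n-1}\,\kappa^nD_{n+1}(\kappa^2),\qquad\Phi(\kappa)=b_0^{1/2}D_0(\kappa^2)
\end{equation}
solve \eqref{chain}.

For $\xi\in\R^d$, $D_n(-|\xi|^2)$ is a power series in $|\xi|^2$ with nonnegative coefficients, and
\[
1\le D_n(-|\xi|^2)\le\prod_{j\ge n}(1+t_j^2|\xi|^2).
\]
Let $P(\xi)=\prod_{j\ge0}(1+t_j^2|\xi|^2)$. Since $2t_j|\xi|\le1+t_j^2|\xi|^2$, we have
\begin{equation}\label{Vbound}
|V_n(-\ii|\xi|)|\le2^{-n}P(\xi),\qquad b_0^{1/2}\le\Phi(-\ii|\xi|)\le b_0^{1/2}P(\xi).
\end{equation}

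We compensate for the growth of $P$ by an infinite convolution, as in \cite[Section 1.3]{Hor}. Let $\beta$ be the convolution, over $j\ge j_0$, of two copies of the uniform probability measure on $[-2t_j,2t_j]^d$. It is supported in a cube of half-side $4\sum_{j\ge j_0}t_j$, which tends to zero as $j_0\to\infty$. Its Fourier transform satisfies
\[
0\le\widehat\beta(\xi)=\prod_{j\ge j_0}\prod_{l=1}^d\Big(\frac{\sin2t_j\xi_l}{2t_j\xi_l}\Big)^2\le\prod_{j\ge j_0}(1+t_j^2|\xi|^2)^{-1}.
\]
Here we used $(1+t^2)\,t^{-2}\sin^2t\cos^2t\le\cos^2t+\sin^2t=1$. Let $U'$ be the ball concentric with $U$ and of half the radius. For $j_0$ large and any real $\varphi_0\in C_c^\infty(U')$, the function $\varphi=\varphi_0*\beta$ belongs to $C_c^\infty(U)$, and $P\widehat\varphi$ decreases faster than any power of $|\xi|$.

With $\kappa=-\ii|\xi|$ and $\omega=\xi/|\xi|$, define $u$ and $f$ by
\begin{equation}\label{nonrad}
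\widehat u(\xi,\theta)=\widehat\varphi(\xi)\sum_{n\ge0}b_n^{-1/2}V_n(\kappa)\,p_n(\omega\cdot\theta),\qquad\widehat f(\xi)=\widehat\varphi(\xi)\Phi(\kappa).
\end{equation}
The $C^k$ norms of $p_n$ on $[-1,1]$ grow polynomially in $n$, so \eqref{Vbound} shows that $u$ and $f$ are smooth. By \eqref{chain}, $(B+\ii\xi\cdot\theta)\widehat u=\widehat f$. That is, $\theta\cdot\nabla u+Bu=f$ on $\R^d\times\sph$ for the constant operator $B$.

It remains to locate the supports. By parity, $\kappa^np_n(\omega\cdot\theta)$ is a real polynomial in $-\ii\xi\cdot\theta$ and $-|\xi|^2$. If we truncate the sum over $n$ and the power series $D_n$, then \eqref{nonrad} defines real differential operators applied to $\varphi$. These truncations are supported in $\supp\varphi$. They converge uniformly to $u$ and $f$, by \eqref{Vbound} and dominated convergence. Hence $u$ and $f$ are real and vanish for $x\notin\supp\varphi$, and $u$ solves \eqref{bvp} whatever the medium is outside $U$.

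Finally, $\varphi_0\mapsto f$ is injective, because $\Phi(-\ii|\xi|)>0$ and $\widehat\beta\ne0$ almost everywhere. Evaluating at $\xi=0$ gives $\int f=b_0^{1/2}\int\varphi_0$.
\end{proof}

In case (ii), a small multiple of $f$ can be added to any source with a positive lower bound on $U$. So positivity does not restore uniqueness, and even the total emitted power is undetermined.

For \eqref{FP} with positive constant coefficients, $b_n$ is comparable to $(1+n)^{2s}$. For $s\le1/2$ the increments of $[n(n+d-2)]^s$ are bounded. Theorems \ref{main} and \ref{muntz} therefore give the following dichotomy.

\begin{cor}\label{threshold}
Let $d\ge2$ and $B=\mu_a+\sigma(-\Delta_\theta)^s$.

(i) If $0<s\le1/2$, and $\mu_a,\sigma$ are real analytic near $\overline\Omega$, then the data on $\Lambda_+$ determine $f$ in $\Omega^+$.

(ii) If $1/2<s\le1$, and $\mu_a,\sigma$ are positive constants on some ball in $\Omega$, then the data on all of $\Gamma_+$ do not determine $f$ in that ball.
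\end{cor}

\section{Stability results for two forward-peaked kernels}

We return to integrable kernels and compare two families, indexed by $0\le g<1$. The first is the Henyey--Greenstein family \eqref{HG}. The second is Gaussian: its phase function is the heat kernel of the sphere, and
\begin{equation}\label{gauss}
b_n=\mu_a+\sigma\,\frac{1-g^{\lambda_n}}{1-g},\qquad\lambda_n=\frac{n(n+d-2)}{d-1}.
\end{equation}
Since $\lambda_1=1$, both families have absorption $\mu_a$, scattering coefficient $\sigma/(1-g)$ and anisotropy factor $g$. In either case let $B_g$ be the collision operator, and let $\mathcal M_gf\in L^2(\Gamma_+)$ be the exiting radiation of the unique solution of \eqref{bvp}. For $\sigma>0$, the ballistic light from any fixed depth is exponentially small in $1/(1-g)$.

\begin{theorem}\label{stab}
(i) Consider the Henyey--Greenstein family, with $\mu_a>0$ and $\sigma\ge0$ real analytic near $\overline\Omega$. There is a nondecreasing function $\varpi$, independent of $g$, such that $\varpi(t)\to0$ as $t\to0$ and
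\[
\|f\|_{L^2(\Omega^+)}\le\varpi\big(\|\mathcal M_gf\|_{L^2(\Lambda_+)}\big)\qquad\text{whenever }\|f\|_{H^1(\Omega)}\le1,\quad0\le g<1 .
\]

(ii) Consider the Gaussian family, with $\mu_a,\sigma$ positive constants. Every open ball $U\subset\Omega$ supports a nonzero $f\in C_c^\infty(U)$ such that
\[
\|\mathcal M_gf\|_{L^2(\Gamma_+)}\le C(1-g).
\]
In particular, no estimate as in (i) holds, even with full data.
\end{theorem}

\begin{proof}
(i) Let $\varpi(t)$ be the supremum of $\|f\|_{L^2(\Omega^+)}$ over all $g\in[0,1)$ and all $f$ with $\|f\|_{H^1}\le1$ and $\|\mathcal M_gf\|_{L^2(\Lambda_+)}\le t$. If $\varpi(t)$ does not tend to zero, there are $g_k$ and $f_k$ with
\[
\|f_k\|_{H^1}\le1,\qquad\|f_k\|_{L^2(\Omega^+)}\ge c>0,\qquad\|\mathcal M_{g_k}f_k\|_{L^2(\Lambda_+)}\to0 .
\]
By Proposition \ref{forward}, the solutions $u_k$ and their exiting radiations are bounded in $L^2$. Pass to a subsequence along which $g_k\to g\in[0,1]$, $f_k\to f$ in $L^2(\Omega)$, and $(u_k,\mathcal M_{g_k}f_k)$ converges weakly to some $(u,u_+)$.

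The coefficients \eqref{HG} are continuous in $g\in[0,1]$ and bounded by $C(1+n)$. Hence $B_{g_k}w\to B_gw$ in $L^2$ for every smooth $w$, and $(u,u_+)$ satisfies \eqref{weak} with $B_g$ and $f$. Moreover $u_+=0$ on $\Lambda_+$. Theorem \ref{main}, which applies also when $g=1$, gives $f=0$ in $\Omega^+$. This contradicts $\|f\|_{L^2(\Omega^+)}\ge c$.

(ii) Let $B_1=\mu_a-\sigma\Delta_\theta/(d-1)$. Take $f\ne0$ and $u\in C_c^\infty(U\times\sph)$ from Theorem \ref{muntz}(ii) for this operator. For $\lambda\ge1$, the mean value theorem gives
\[
0\le\lambda-\frac{1-g^\lambda}{1-g}\le\lambda(1-g^\lambda)\le\lambda^2(1-g).
\]
Hence $\|(B_1-B_g)u\|\le C(1-g)\|\Delta_\theta^2u\|$. Let $u_g$ solve \eqref{bvp} with $B_g$ and $f$. Then $u_g-u$ solves the same problem with source $(B_1-B_g)u$, and its exiting radiation is $\mathcal M_gf$. The estimate follows from Proposition \ref{forward} and the uniqueness of the solution for bounded $B_g$.
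\end{proof}

The modulus in (i) comes from a compactness argument, and we have not determined its rate.

\end{document}
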